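\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sample}{\texttt{Sample}}
\newcommand{\tO}{\widetilde{O}}

\title{Learning Random Utility Models with $2^{n^{1/4+o(1)}}$ Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Random Utility Model (RUM) on $n$ items is a distribution over rankings. When queried with a subset of the items, called a \emph{slate}, it draws a ranking and returns the top item of the slate. RUMs include multinomial logits and all their mixtures. How many queries are needed to learn an arbitrary RUM, so that the choice distribution of every slate is accurate to within $\eps$? The best known bound is $2^{\tO(\sqrt n)}$.

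We give an adaptive algorithm that learns any RUM with $2^{n^{1/4+o(1)}}$ queries, for every $\eps\ge 1/\mathrm{poly}(n)$. A second algorithm uses only two rounds of queries and runs in time $2^{\tO(n^{1/3})}$. With slates of size at most $m$, for $\sqrt n\,\mathrm{polylog}(n)\le m\le n^{2/3}$, it makes $2^{\tO(n/m)}$ queries, and we show that $2^{\Omega(n/m)}$ are necessary.

We also prove lower bounds for slates of unrestricted size. Non-adaptive algorithms need $2^{\Omega(\sqrt n)}$ queries, algorithms with any constant number of rounds need $2^{n^{\Omega(1)}}$, and all algorithms need $n^{\Omega(\log(1/\eps))}$.
\end{abstract}

\section{Introduction}

Random Utility Models (RUMs) are the standard account of rational choice in a population. Every user has a ranking of the items and takes the best item on offer, and the model is the distribution of these rankings. The Multinomial Logit (MNL), the probit, and mixtures of any number of MNLs are all RUMs \cite{train}.

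Chierichetti et al.\ \cite{mnl} recently determined the cost of learning an MNL well enough to predict the choices on every slate. At constant error it is $\Theta(n\log n)$ adaptive queries, against roughly $n^2$ non-adaptive ones. An MNL, however, cannot express that two items are substitutes, or that users come in different types. For general RUMs much less is understood. The best known algorithm queries every slate of size about $\sqrt n$, which takes $2^{\tO(\sqrt n)}$ queries, and smaller slates do not determine the model \cite{small}. This leaves open what a learner can gain from larger slates or from adaptivity. To our knowledge, neither a better algorithm nor a super-polynomial lower bound was known at constant or inverse-polynomial error. We give both.

\paragraph{RUMs and RUM Learning.}
A RUM $R$ on $[n]=\{1,\dots,n\}$ is a distribution over the rankings of $[n]$. A \emph{slate} is a non-empty set $S\subseteq[n]$, and $R_S(i)$ is the probability that $i$ is ranked first among the items of $S$. The oracle $\Sample(S)$ returns an independent draw from $R_S$. As in \cite{mnl}, we let
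\[
d_1(R,R')=\max_S\|R_S-R'_S\|_1
\qquad\text{and}\qquad
d_\infty(R,R')=\max_S\|R_S-R'_S\|_\infty .
\]

\begin{definition}[RUM Learning Problem]
Given $\Sample$ access to $R$ and $\eps>0$, output an estimate $\hat R_S$ of $R_S$ for every slate, such that $d_1(R,\hat R)\le\eps$ (resp.\ $d_\infty(R,\hat R)\le\eps$). The learner is \emph{proper} if $\hat R$ is a RUM. It uses $r$ \emph{rounds} if it submits its queries in $r$ batches.
\end{definition}

Our algorithms work for $d_1$. Our lower bounds hold even for improper learning in $d_\infty$.

\paragraph{Main Results.}
Our main result halves the exponent of the previous bound.

\begin{theorem}[Informal]
Every RUM can be learned properly, to inverse-polynomial error, with $2^{n^{1/4+o(1)}}$ adaptive queries. Non-adaptive algorithms need $2^{\Omega(\sqrt n)}$ queries even for constant error.
\end{theorem}

So the algorithm of \cite{small} is essentially optimal among non-adaptive ones, and adaptivity helps far more for RUMs than it does for MNLs. The theorem bounds queries, not computation. A second, improper algorithm runs in time $2^{\tO(n^{1/3})}$ and needs only two rounds. It also settles the trade-off between the number of queries and the size of the slates, up to size $n^{2/3}$.

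\begin{theorem}[Informal]
For constant $\eps\le 1/4$ and $\sqrt n\,\mathrm{polylog}(n)\le m\le n^{2/3}$, the complexity of learning a RUM from slates of size at most $m$ is $2^{\widetilde\Theta(n/m)}$.
\end{theorem}

We further show that any constant number of rounds requires $2^{n^{\Omega(1)}}$ queries, and that no algorithm makes only $\mathrm{poly}(n,1/\eps)$ queries. We do not determine the exact complexity when rounds and slates are both unrestricted. However, we show that a bound of $2^{n^{o(1)}}$ would resolve an old open problem in communication complexity.

\paragraph{Technical Challenges.}
An item $a$ wins a slate when none of the other items beats it. This is a NOR of up to $n$ comparisons, and approximating it on every ranking requires polynomials of degree $\Theta(\sqrt n)$ \cite{ns}. To do better, we must approximate it only on the rankings that the model actually produces.

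There are two obstacles. First, the oracle shows winners and never rankings, so we cannot evaluate arbitrary statistics of the model. Second, the known way to exploit the distribution \cite{dkr} reduces to the case where few relevant items beat $a$, and it stops at exponent $1/3$. It does not use the fact that a large group of near-copies should count as a single item. In a general RUM such groups may overlap and need not have sharp boundaries.

\paragraph{Overview of Methods.}
Our main algorithm keeps a hypothesis RUM and tries to certify it. A certificate is a list of slates such that any RUM that agrees with the hypothesis on the list agrees with it everywhere. If the oracle contradicts the hypothesis on the list, a multiplicative update moves the hypothesis closer to the truth. We show that the length of the list is controlled by how well the set disjointness matrix can be approximated under \emph{product} distributions.

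The approximation comes from a covering lemma. When two independent random sets are disjoint, one of them can almost always be covered by \emph{patches} from a short list that depends only on the distributions. At scale $L$ we use about $L$ patches of size $n/L^2$. A Chebyshev polynomial combines $L$ disjointness tests at the price of a factor $\sqrt L$. The logarithm of the cost therefore obeys $\Gamma(n)\approx\sqrt L\cdot\Gamma(n/L^2)$, whose solution is $n^{1/4}$. For small $L$ the losses of this recursion would accumulate, so there we shrink the universe instead.

\paragraph{Organization.}
Section~\ref{sec:rel} discusses earlier work and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:overview} states our results formally. Section~\ref{sec:disj} approximates disjointness, and Section~\ref{sec:adaptive} derives the main algorithm. Section~\ref{sec:two} gives the two-round algorithm, Section~\ref{sec:lb} proves the lower bounds, and Section~\ref{sec:conc} lists open problems.

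\section{Related Work}\label{sec:rel}

\paragraph{RUM Learning.}
Chierichetti, Kumar and Tomkins \cite{ckt} studied the reconstruction of RUMs from slate queries, and proved exponential lower bounds when the error is zero or exponentially small. The closest work to ours is \cite{small}, which shows that slates of size $\Theta(\sqrt n)$ are necessary and sufficient for constant $d_\infty$-error. Its lower bound concerns the size of the slates, and does not constrain a learner that may use large ones. Efficient algorithms are known for special cases, such as MNLs \cite{mnl} and models with few frequent user types \cite{susan}. We make no assumption on the model.

\paragraph{Agnostic Learning of Conjunctions.}
Estimating all conjunctions of a distribution from statistical queries is equivalent to learning conjunctions agnostically \cite{ghru}. For the latter problem, Diakonikolas, Kane and Ren \cite{dkr} and Chen, Patel and Servedio \cite{cps} obtained complexity $2^{\tO(n^{1/3})}$. Our two-round algorithm adapts their trade-off between guessing coordinates and polynomial degree to the weaker $\Sample$ oracle. It uses a container argument in the style of Kleitman and Winston \cite{kw}, and a filter similar to one in \cite{cps}. The multiplicative update in our main algorithm follows \cite{hr,ghru}.

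\paragraph{Disjointness under Product Distributions.}
The classical communication complexity of this problem is $\widetilde\Theta(\sqrt n)$ \cite{bfs}. Bottesch, Gavinsky and Klauck \cite{bgk} state a quantum bound of $\widetilde\Theta(n^{1/4})$ for constant error, which is the closest precedent for our Theorem~\ref{thm:disj}. We need inverse-polynomial error, which repetition does not provide in a distributional setting, and our proof does not use theirs. It borrows the spectral positivity argument of Kelley and Meka \cite{km,klm}, and a polynomial version of distributed Grover search \cite{bcw}. Our certificates combine a variant of barycentric spanners \cite{ak} with the sandwiching construction of Bazzi and Razborov \cite{bazzi,raz}.

\paragraph{Indistinguishable Distributions.}
Our lower bounds use two distributions that agree on small sets and are told apart by a NOR. Such pairs come from dual polynomials \cite{spalek}, and have been used for secret sharing \cite{bivw}. Our bound for small slates is the analogue of the lower bound for lossy population recovery \cite{dos,psw}, and our bound for unrestricted algorithms follows Feldman's parity argument for statistical queries \cite{feldman}.

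\section{Technical Preliminaries}\label{sec:prelim}

We assume that $n$ exceeds a suitable constant. The notation $\tO$ hides factors polynomial in $\log(n/\eps)$. The \emph{coefficient sum} of a polynomial or linear combination is the sum of the absolute values of its coefficients.

\paragraph{Avoidance Functions.}
Let $D(x,y)=\one[x\cap y=\varnothing]$ and $D_S=D(\cdot,S)$. Then $D_SD_{S'}=D_{S\cup S'}$ and $\one[i\in x]=1-D_{\{i\}}(x)$. The \emph{avoidance function} of a distribution $\mu$ over sets is $f_\mu(S)=\E_{x\sim\mu}D_S(x)$. Given a RUM $R$ and an item $a$, let $X_a$ be the random set of items ranked above $a$. For every $S\subseteq[n]$,
\begin{equation}\label{eq:anchor}
R_{S\cup\{a\}}(a)=\Pr[X_a\cap S=\varnothing].
\end{equation}
Thus one query flips a coin whose bias is a value of the avoidance function of $X_a$.

\paragraph{Weight of a Matrix.}
A \emph{matrix on} a finite set $V$ is a function $A:2^V\times2^V\to\mathbb R$. Its \emph{weight} $\wt(A)$ is the least $\sum_k|c_k|$ over all representations $A(x,y)=\sum_kc_k\,g_k(x)h_k(y)$ with $|g_k|,|h_k|\le1$. Weight is subadditive, and it is submultiplicative under entrywise products. In particular $\wt(D)\le2^{|V|}$. If $A$ is a matrix on $N\subseteq V$, we view it as the matrix $A(x\cap N,y\cap N)$ on $V$, which does not increase its weight.

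\begin{fact}\label{fact:cheb}
For $t\ge2$ and $\lambda\ge1$ there is a polynomial $p_{t,\lambda}$ of degree $\Delta=O(\lambda\sqrt t)$ and coefficient sum at most $5^\Delta$ with the following properties. It maps $[0,1]$ into $[0,1]$ and is $2\Delta^2$-Lipschitz there. It equals $1$ at $1$, and it is at most $e^{-\lambda}$ on $[0,1-1/t]$.
\end{fact}
\begin{proof}
Let $k=\lceil\sqrt t\rceil$, $c=t/(t-1)$ and $p_{t,\lambda}(z)=(T_k(cz)/T_k(c))^{2\lceil\lambda\rceil}$. The Chebyshev polynomial $T_k$ is bounded by $1$ on $[-1,1]$, increases on $[1,\infty)$, and has coefficient sum at most $(1+\sqrt2)^k$. Also $T_k(c)\ge1+k^2(c-1)\ge2$. The Lipschitz bound is Markov's inequality for polynomials.
\end{proof}

\section{Overview of Results and Techniques}\label{sec:overview}

\subsection{Learning RUMs Adaptively}

\begin{theorem}\label{thm:main}
Let $\eps,\delta\in(0,1/2)$. There is an adaptive algorithm that, for every RUM $R$ on $[n]$, makes at most
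\[
\exp\!\Big(n^{1/4}\,\big(\log(n/\eps)\big)^{O(\log\log n)}\Big)\cdot\log(1/\delta)
\]
queries and, with probability at least $1-\delta$, outputs a RUM $\hat R$ with $d_1(R,\hat R)\le\eps$.
\end{theorem}

The proof has two independent parts. The first is the following structural result.

\begin{theorem}\label{thm:disj}
Let $x,y$ be independent random subsets of $[n]$ and let $\eta\in(0,1/2)$. There is a matrix $A$ with entries in $[0,1]$ such that
\[
\E\,|A(x,y)-D(x,y)|\le\eta
\qquad\text{and}\qquad
\ln\wt(A)\le n^{1/4}\big(\log(n/\eta)\big)^{O(\log\log n)}.
\]
\end{theorem}

The second part turns any bound of this kind into a learner. The matrix $A$ appears only in the analysis, so the learner never has to evaluate the complicated functions from which $A$ is built.

\subsection{Learning RUMs in Two Rounds}

\begin{theorem}\label{thm:two}
Let $\eps,\delta\in(0,1/2)$ and $k\in[n]$. There is a two-round algorithm that queries slates of size $\tO(n/\sqrt k)$ and whose query complexity and running time are $\exp(\tO(n/k+\sqrt k))\cdot\log(1/\delta)$. It outputs a data structure that computes $\hat R_S$ for any given slate within the same time bound. With probability at least $1-\delta$, we have $d_1(R,\hat R)\le\eps$.
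\end{theorem}

Taking $k\approx n^{2/3}$ gives time $2^{\tO(n^{1/3})}$. For $\sqrt n\,\mathrm{polylog}(n/\eps)\le m\le n^{2/3}$, taking $k=\widetilde\Theta(n^2/m^2)$ gives slates of size at most $m$ and $2^{\tO(n/m)}$ queries.

\subsection{Lower Bounds}

The next three theorems bound the worst-case number of queries of any randomized algorithm that achieves $d_\infty$-error $\eps$ with probability at least $2/3$.

\begin{theorem}\label{thm:lb-slates}
For $\eps=1/4$ and $m\le n/\log^2n$, any algorithm that queries slates of size at most $m$ needs $2^{\Omega(n/m)}$ queries.
\end{theorem}

\begin{theorem}\label{thm:lb-rounds}
For $\eps=1/4$ and every fixed $r\ge1$, any $r$-round algorithm needs $2^{\Omega(n^{1/(3^r-1)})}$ queries. In particular, non-adaptive algorithms need $2^{\Omega(\sqrt n)}$ queries.
\end{theorem}

\begin{theorem}\label{thm:lb-all}
There is a constant $\eps_0>0$ such that, for $2^{-\sqrt n}\le\eps\le\eps_0$, any algorithm needs $n^{\Omega(\log(1/\eps))}$ queries.
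\end{theorem}

\section{Approximating Disjointness under Product Distributions}\label{sec:disj}

In this section we prove Theorem~\ref{thm:disj}. We first build a dictionary that covers one side of almost every disjoint pair (Section~\ref{sec:dict}). We then turn covers into patches (Section~\ref{sec:patch}) and recurse (Section~\ref{sec:rec}).

Let $V$ have $n$ elements, and use the inner product $\ip{g,h}=\frac1n\sum_{i\in V}g(i)h(i)$ and its norm. Tensor powers are normalized in the same way. A \emph{density} is a function $u\ge0$ on $V$ with $\ip{u,1}=1$. It is \emph{flat} if $\|u\|^2\le2$.

\begin{definition}[Dictionary]
A \emph{dictionary} is a non-empty finite set $\mathcal W$ of flat densities. It \emph{covers} $x\subseteq V$ if some convex combination of its members is at least $5/4$ at every element of $x$.
\end{definition}

\subsection{Constructing a Dictionary}\label{sec:dict}

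Let $j\ge2$ be even and $J=2j$. A prime denotes an independent copy. We first show that two random densities overlap unless one of them is correlated with itself.

\begin{lemma}\label{lem:pos}
Let $u,v$ be independent random densities. If $\E\ip{u,u'}^J$ and $\E\ip{v,v'}^J$ are both at most $(3/2)^J$, then $\Pr[\ip{u,v}=0]\le(2j+1)(9/16)^j$.
\end{lemma}
\begin{proof}
Any two densities satisfy $\ip{u,v}=1+\ip{u-1,v-1}$. Let
\[
a_k=\E\ip{u-1,u'-1}^k=\big\|\E(u-1)^{\otimes k}\big\|^2\ge0,
\]
and define $b_k$ from $v$ in the same way. Then $(3/2)^J\ge\sum_k\binom Jka_k\ge\binom{2j}ja_j$. Hence $a_j\le(2j+1)(9/16)^j$, and the same holds for $b_j$. Since $j$ is even and $u,v$ are independent,
\[
\Pr[\ip{u,v}=0]\le\E\ip{u-1,v-1}^j=\big\langle\E(u-1)^{\otimes j},\E(v-1)^{\otimes j}\big\rangle\le\sqrt{a_jb_j}.\qedhere
\]
\end{proof}

Next we spread a density over each set so as to minimize the self-correlation. If the minimum is large, its optimality conditions provide a cover.

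\begin{lemma}\label{lem:kkt}
Let $\mu$ be a distribution over non-empty subsets of $V$. At least one of the following holds.
\begin{enumerate}
\item There are densities $u_x$, each supported in $x$, with $\E_{x,x'\sim\mu}\ip{u_x,u_{x'}}^J\le(3/2)^J$.
\item Some dictionary of size at most $n^{J-1}$ covers $x\sim\mu$ with probability at least $n^{-J}/12$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the sets $x$ in the support of $\mu$, choose densities $u_x$ supported in $x$ that minimize $\Phi=\E\ip{u_x,u_{x'}}^J$. Suppose that $\Phi>(3/2)^J$. Define
\[
g_x=\E_{x'}\big[\ip{u_x,u_{x'}}^{J-1}u_{x'}\big],\qquad\Phi_x=\ip{u_x,g_x},\qquad m_x=\ip{1,g_x}.
\]
For $i\in x$, the derivative of $\Phi$ as $u_x$ moves towards the density $n\one_{\{i\}}$ is $2J\mu(x)(g_x(i)-\Phi_x)$. By minimality,
\begin{equation}\label{eq:kkt}
g_x(i)\ge\Phi_x\qquad\text{for every }i\in x.
\end{equation}

We now write all the functions $g_x$ in terms of one short list. Let $T=(i_1,\dots,i_{J-1})$ be uniform in $V^{J-1}$. Put $u_x(T)=\prod_ku_x(i_k)$ and $q_T=\E_xu_x(T)$. Tuples with $q_T=0$ contribute nothing below. For the others, let
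\[
b_T=\frac{\E_x[u_x(T)\,u_x]}{q_T},\qquad r_T=\|b_T\|,\qquad w_T=1+\frac{b_T-1}{r_T}.
\]
The function $b_T$ is a density, so $r_T\ge1$. Hence $w_T$ is a density, and $\|w_T\|^2=1+(r_T^2-1)/r_T^2\le2$. Our dictionary consists of the $w_T$.

From $\ip{u_x,u_{x'}}^{J-1}=\E_T[u_x(T)u_{x'}(T)]$ we get
\[
g_x=\E_T[u_x(T)\,q_Tb_T],\qquad m_x=\E_T[u_x(T)\,q_T],\qquad\Phi=\E_x\Phi_x=\E_T[q_T^2r_T^2].
\]
Let $Z_x=\E_T[u_x(T)\,q_Tr_T]>0$, and consider the convex combination
\[
\bar w_x=\frac{\E_T[u_x(T)\,q_Tr_Tw_T]}{Z_x}=1+\frac{g_x-m_x}{Z_x}.
\]
By \eqref{eq:kkt}, $x$ is covered whenever $Y_x:=\Phi_x-m_x-Z_x/4\ge0$.

We have $\E Z_x=\E_T[q_T^2r_T]\le\Phi$. By H\"older's inequality, $\E m_x=\E\ip{u_x,u_{x'}}^{J-1}\le\Phi^{1-1/J}\le\frac23\Phi$. Therefore $\E Y_x\ge\Phi/12\ge1/12$. Densities are bounded by $n$, so $Y_x\le\Phi_x\le n^J$. It follows that $\Pr[Y_x\ge0]\ge n^{-J}/12$.
\end{proof}

\begin{lemma}\label{lem:dict}
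Let $x,y$ be independent random subsets of $V$ and let $\lambda\ge1$. There is a dictionary of size $n^{O(\lambda)}$ such that, with probability at least $1-e^{-\lambda}$, either $x$ and $y$ intersect or one of them is covered.
\end{lemma}
\begin{proof}
Choose an even $j=O(\lambda)$ with $(2j+1)(9/16)^j\le e^{-\lambda}$. Start from the dictionary $\{1\}$, which covers the empty set. Suppose that the conclusion fails for the current dictionary. Condition each of $x$ and $y$ on being uncovered. They remain independent, and they are disjoint with probability more than $e^{-\lambda}$.

Densities supported in disjoint sets are orthogonal. So by Lemma~\ref{lem:pos}, the first alternative of Lemma~\ref{lem:kkt} fails for one of the two conditional distributions. Add the densities given by the second alternative. This multiplies the probability that both sets are uncovered by at most $1-n^{-J}/12$. The process therefore ends within $12\lambda n^J+1$ steps.
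\end{proof}

\subsection{From Covers to Patches}\label{sec:patch}

Let $d=n^{1/4}$, and let $\mathcal L$ consist of those numbers $d,2d,4d,\dots$ that are at most $\sqrt{2n}$. Fix integers $m=\Theta(d\log n)$ and $t_L=\Theta(L\log^2n)$ for $L\in\mathcal L$, with large enough constants. Given a dictionary $\mathcal W$, a \emph{core} and an \emph{$L$-patch} are, respectively, sets of the form
\[
\Big\{i:\frac1m\sum_{k=1}^mw_k(i)\ge\frac{17}{16}\Big\}
\qquad\text{and}\qquad
\{i:w(i)>L\},
\]
where $w_1,\dots,w_m,w\in\mathcal W$. By Markov's inequality, a core has at most $16n/17$ elements. By flatness, an $L$-patch has at most $2n/L^2\le2\sqrt n$ elements.

\begin{lemma}\label{lem:patch}
If $\mathcal W$ covers $x$, then $x$ is contained in the union of one core and, for each $L\in\mathcal L$, at most $t_L$ $L$-patches.
\end{lemma}
\begin{proof}
Draw $w\in\mathcal W$ according to the convex combination that covers $x$. Flatness gives $w(i)\le\sqrt{2n}$, and so
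\[
w(i)\le\min\{w(i),d\}+\sum_{L\in\mathcal L}L\cdot\one[w(i)>L].
\]
For $i\in x$ we have $\E w(i)\ge5/4$. Hence either $\E\min\{w(i),d\}\ge9/8$, or $\Pr[w(i)>L]\ge1/(8|\mathcal L|L)$ for some $L$. Form the core from $m$ independent draws, and the $L$-patches from $t_L$ independent draws. In the first case, a Chernoff bound for variables in $[0,d]$ shows that the core misses $i$ with probability less than $1/n$. In the second case, the $L$-patches all miss $i$ with probability less than $1/n$. A union bound completes the proof.
\end{proof}

\subsection{Constructing the Approximation}\label{sec:rec}

Let $h(n)=\log_2\log_2(n+3)$. Theorem~\ref{thm:disj} is the case $\lambda=\ln(n^{12}/\eta)$ of the following statement.

\begin{proposition}
There is a constant $C$ with the following property. For every $n\ge0$, every $\lambda\ge2$, and all independent random subsets $x,y$ of an $n$-element set, some matrix $A$ with entries in $[0,1]$ satisfies
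\[
\E|A-D|\le n^{12}e^{-\lambda}\qquad\text{and}\qquad\ln\wt(A)\le n^{1/4}\lambda^{Ch(n)}.
\]
\end{proposition}
\begin{proof}
Fix a large constant $n_0$, and then $C\ge\max\{12,\log_2n_0\}$. The implicit constants below depend on neither. We use induction on $n$, keeping $\lambda$ fixed. If $n\le\max\{n_0,\lambda\}$, take $A=D$. Otherwise, if $\lambda\le\ln n$, take $A=1$. We may thus assume that $n>n_0$ and $\ln n\le\lambda\le n$. Let $\mathcal W$ be the dictionary of Lemma~\ref{lem:dict}, so that $\ln|\mathcal W|=O(\lambda^2)$.

Suppose first that $x$ is always covered. For each covered $x$, fix a core $K(x)$ and families $\mathcal N_L(x)$ of $L$-patches as in Lemma~\ref{lem:patch}. Write $D^N(x,y)=D(x\cap N,y\cap N)$. Then
\begin{equation}\label{eq:factor}
D(x,y)=D^{K(x)}(x,y)\cdot\prod_{L\in\mathcal L}\ \prod_{N\in\mathcal N_L(x)}D^N(x,y).
\end{equation}
We approximate the factors separately. Conditioning on an event that depends only on $x$ preserves independence, so the inductive hypothesis applies after such a conditioning.

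\emph{The core.} For each core $K$ that is used, let $A^K$ be the inductive approximation of $D^K$ conditioned on $K(x)=K$. Put $A_0=\sum_K\one[K(x)=K]\,A^K$. Its expected error is at most $(16n/17)^{12}e^{-\lambda}\le\frac12n^{12}e^{-\lambda}$. There are at most $|\mathcal W|^m$ cores, so
\[
\ln\wt(A_0)\le O(n^{1/4}\lambda^3)+(16n/17)^{1/4}\lambda^{Ch(n)}.
\]

\emph{The patches.} Fix $L\in\mathcal L$. For each $L$-patch $N$ that is used, let $A^{L,N}$ be the inductive approximation of $D^N$ conditioned on $N\in\mathcal N_L(x)$. Since $|N|\le2\sqrt n$, we have $h(|N|)\le h(n)-\frac12$. Hence $\ln\wt(A^{L,N})\le\Gamma_L$, where $\Gamma_L=(2n/L^2)^{1/4}\lambda^{C(h(n)-1/2)}$. Define
\[
B_L=1-\frac1{t_L}\sum_N\one[N\in\mathcal N_L(x)]\,(1-A^{L,N}),\qquad A_L=p_{t_L,\lambda}(B_L).
\]
Both matrices have entries in $[0,1]$, and $\wt(B_L)\le3|\mathcal W|e^{\Gamma_L}$. The polynomial has degree $\Delta=O(\lambda\sqrt{t_L})=O(\lambda^2\sqrt L)$. Now $\sqrt L\,(2n/L^2)^{1/4}=(2n)^{1/4}$ and $\sqrt L\le(2n)^{1/4}$. Therefore
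\[
\ln\wt(A_L)\le\Delta\big(\Gamma_L+O(\lambda^2)\big)=O(\lambda^4)\cdot n^{1/4}\lambda^{C(h(n)-1/2)}.
\]

If each $A^{L,N}$ were equal to $D^N$, then $B_L$ would be $1$ when no patch of $\mathcal N_L(x)$ contains an intersection, and at most $1-1/t_L$ otherwise. The Lipschitz bound in Fact~\ref{fact:cheb} thus gives
\[
\Big|A_L-\prod_{N\in\mathcal N_L(x)}D^N\Big|\le e^{-\lambda}+\frac{2\Delta^2}{t_L}\sum_{N\in\mathcal N_L(x)}|A^{L,N}-D^N|.
\]
The last sum has expectation at most $t_L(2\sqrt n)^{12}e^{-\lambda}$. Since $\lambda\le n$ and $t_L=O(n)$, the expected error of $A_L$ is $O(n^9)e^{-\lambda}$.

\emph{Combining the parts.} Let $A=A_0\prod_LA_L$. All factors lie in $[0,1]$, so by \eqref{eq:factor} the errors add. There are $O(\lambda)$ scales, and $(16/17)^{1/4}<0.99$. Hence
\begin{equation}\label{eq:step}
\E|A-D|\le\big(\tfrac12n^{12}+O(n^{10})\big)e^{-\lambda},
\qquad
\ln\wt(A)\le n^{1/4}\lambda^{Ch(n)}\big(0.99+O(\lambda^{5-C/2})\big).
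\end{equation}

In general, apply this construction conditioned on the event that $x$ is covered. Apply it again, with the roles exchanged, conditioned on the event that $x$ is uncovered and $y$ is covered. Both conditionings preserve independence. Use each matrix on its own event, and use $0$ when both sets are uncovered. This at most doubles the bound on the weight, and by Lemma~\ref{lem:dict} it adds at most $e^{-\lambda}$ to the error. As $n>n_0$ and $\lambda\ge\ln n_0$, the required bounds follow from \eqref{eq:step}.
\end{proof}

\section{The Adaptive Algorithm}\label{sec:adaptive}

We now prove Theorem~\ref{thm:main}. Let $\eta=\eps/(16n^3)$, and let $G\ge1$ be the bound on $\wt(A)$ that Theorem~\ref{thm:disj} gives for this $\eta$. Set
\[
\rho=2\sqrt\eta,\qquad M=G^2/\eta,\qquad\tau=\frac{\eps}{36n^3M^2}.
\]

\subsection{Constructing a Certificate}

\begin{lemma}\label{lem:span}
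For every distribution $\mu$ over subsets of $[n]$ there is a family $\mathcal S$ of at most $M$ sets with the following property. For every $S\subseteq[n]$, some combination $g_S=\sum_{S'\in\mathcal S}c_{S'}D_{S'}$ with all $|c_{S'}|\le1$ satisfies $\|g_S-D_S\|_{L_2(\mu)}\le\rho$.
\end{lemma}
\begin{proof}
All inner products in this proof are in $L_2(\mu)$. Let $\mathrm{vol}(\mathcal S)$ be the volume of the parallelepiped spanned by $\{D_{S'}:S'\in\mathcal S\}$, with $\mathrm{vol}(\varnothing)=1$. Choose $\mathcal S=\{S_1,\dots,S_s\}$ to maximize $\mathrm{vol}(\mathcal S)/\rho^{|\mathcal S|}$. Then $\mathrm{vol}(\mathcal S)\ge\rho^s$.

Let $g_S=\sum_kc_kD_{S_k}$ be the orthogonal projection of $D_S$. Adding $S$ to the family multiplies the volume by $\|g_S-D_S\|$, so this distance is at most $\rho$. Replacing $S_k$ by $S$ multiplies the volume by at least $|c_k|$, so $|c_k|\le1$.

It remains to bound $s$, which we may assume is positive. Apply Gram--Schmidt to $D_{S_1},\dots,D_{S_s}$ to obtain orthonormal $e_1,\dots,e_s$. The positive numbers $\ip{e_k,D_{S_k}}$ have product $\mathrm{vol}(\mathcal S)$, so their average is at least $\rho$. Apply Theorem~\ref{thm:disj} with $x\sim\mu$ and $y$ uniform in $\mathcal S$. Since $\E(A-D)^2\le\eta$,
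\[
\rho\le\frac1s\sum_k\ip{e_k,D_{S_k}}\le\frac1s\sum_k\ip{e_k,A(\cdot,S_k)}+\sqrt\eta.
\]
For a single term $g(x)h(y)$ with $|g|,|h|\le1$, Bessel's inequality gives $\frac1s\sum_k|h(S_k)\ip{e_k,g}|\le1/\sqrt s$. Hence $\rho\le G/\sqrt s+\sqrt\eta$, that is, $s\le M$.
\end{proof}

With $\mathcal S$ as in this proof, define the \emph{certificate} of $\mu$ to be
\[
\mathcal Q(\mu)=\big\{S'\cup S''\cup I:\ S',S''\in\mathcal S\cup\{\varnothing\},\ |I|\le2\big\}.
\]
It can be computed from $\mu$, and it has $O(n^2M^2)$ members. Lemma~\ref{lem:span} only controls errors under $\mu$, whereas the true distribution may be very different. We deal with this by bounding $D_S$ from above at every point.

\begin{lemma}\label{lem:cert}
If $|f_{\mu'}(Q)-f_\mu(Q)|\le\tau$ for all $Q\in\mathcal Q(\mu)$, then $f_{\mu'}(S)\le f_\mu(S)+\eps/(2n)$ for all $S\subseteq[n]$.
\end{lemma}
\begin{proof}
Write $S_{<i}=S\cap[i-1]$. Splitting according to the smallest element of $x\cap S$ gives $D_S(x)=1-\sum_{i\in S}\one[i\in x]D_{S_{<i}}(x)$. Define
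\[
P(x)=1-\sum_{i\in S}\one[i\in x]\,g_{S_{<i}}(x).
\]
Then $\|P-D_S\|_{L_2(\mu)}\le n\rho$. Moreover, $P(x)=1$ for every set $x$ that is disjoint from $S$. Therefore $P^2=D_S+(P-D_S)^2$ at every point.

Expanded in the functions $D_Q$, the function $P$ has coefficient sum at most $1+2nM\le3nM$. So $P^2$ is a combination of the $D_Q$ with $Q\in\mathcal Q(\mu)$, with coefficient sum at most $9n^2M^2$. Hence
\[
f_{\mu'}(S)\le\E_{\mu'}P^2\le\E_\mu P^2+9n^2M^2\tau\le f_\mu(S)+n^2\rho^2+9n^2M^2\tau=f_\mu(S)+\frac\eps{2n}.\qedhere
\]
\end{proof}

\subsection{Learning the RUM from Certificates}

Start with $\hat R$ uniform over all rankings, and repeat the following steps at most $3n\ln n/\tau^2+1$ times.
\begin{enumerate}
\item For each item $a$, let $\hat\mu_a$ be the distribution of $X_a$ under $\hat R$.
\item For each $a$ and each $Q\in\mathcal Q(\hat\mu_a)$, let $\mathcal E_{a,Q}$ be the set of rankings in which $a$ wins $Q\cup\{a\}$. Estimate $R(\mathcal E_{a,Q})$ to within $\tau/4$ by querying this slate.
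\item If every estimate is within $3\tau/4$ of $\hat R(\mathcal E_{a,Q})$, return $\hat R$.
\item Otherwise choose an event $\mathcal E$ that fails this test. Let $\sigma\in\{\pm1\}$ be the sign of its estimate minus $\hat R(\mathcal E)$. Multiply the probability of each ranking in $\mathcal E$ by $e^{\sigma\tau}$, and renormalize.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Hoeffding's inequality and a union bound, $\mathrm{poly}(n,M,1/\eps)\log(1/\delta)$ queries make all the estimates accurate with probability at least $1-\delta$. This is the claimed number of queries. Assume that the estimates are accurate.

In Step 4 we have $\sigma(R(\mathcal E)-\hat R(\mathcal E))\ge\tau/2$. By Hoeffding's lemma, the update decreases $\mathrm{KL}(R\,\|\,\hat R)$ by
\[
\sigma\tau R(\mathcal E)-\ln\E_{\hat R}\,e^{\sigma\tau\one_{\mathcal E}}\ge\sigma\tau\big(R(\mathcal E)-\hat R(\mathcal E)\big)-\frac{\tau^2}8\ge\frac{3\tau^2}8.
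\]
The divergence is non-negative and starts at most at $\ln n!$. So the algorithm returns in Step 3 within the allotted iterations.

At that point, $R$ and $\hat R$ agree to within $\tau$ on every event $\mathcal E_{a,Q}$. By \eqref{eq:anchor} and Lemma~\ref{lem:cert}, $R_S(a)\le\hat R_S(a)+\eps/(2n)$ for every slate $S$ and every $a\in S$. Both $R_S$ and $\hat R_S$ are probability distributions, so
\[
\|R_S-\hat R_S\|_1=2\sum_{a\in S}\max\{R_S(a)-\hat R_S(a),0\}\le\eps.\qedhere
\]
\end{proof}

\section{The Two-Round Algorithm}\label{sec:two}

We now prove Theorem~\ref{thm:two}. Fix an item $a$, let $X=X_a$, and let $f$ be the avoidance function of $X$. By \eqref{eq:anchor}, it suffices to estimate every value of $f$ to within $\eps/n$, for all $a$ in parallel. Let $\ell=\lceil\log_2(16n/\eps)\rceil$ and $t=\lceil4(n/k)\ell\ln n\rceil$.

\subsection{The First Round: Constructing Containers}

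For $T,L\subseteq[n]$ and $i\in L$, define
\[
\Phi(T,L)=\E\big[D_T(X)\,|X\cap L|^\ell\big],\qquad
\Phi_i(T,L)=\E\big[D_T(X)\,\one[i\in X]\,|X\cap L|^\ell\big].
\]
When $|T|\le t$, these are combinations of values $f(Q)$ with $|Q|\le t+\ell+1$, with coefficient sum at most $2(2n)^\ell$. In the first round we estimate all such values $f(Q)$, accurately enough to know each $\Phi$ and $\Phi_i$ to within $1/(8n)$. This takes $n^{O(t+\ell)}\log(1/\delta)$ queries. Assume that these estimates are accurate.

\begin{lemma}\label{lem:cont}
From the estimates we can list at most $(n+1)^t$ pairs $(T,L)$, called \emph{containers}, each with $|T|\le t$ and
\[
\Pr[X\cap T=\varnothing\ \text{and}\ |X\cap L|\ge2k]\le4\cdot2^{-\ell}.
\]
Given any set $S$, we can find a container with $T\subseteq S\subseteq T\cup L$. Both tasks take time $n^{O(t+\ell)}$.
\end{lemma}
\begin{proof}
Given $S$, start from $T=\varnothing$ and $L=[n]$. While the estimate of $\Phi(T,L)$ exceeds $3k^\ell$, take the $i\in L$ with the largest estimate of $\Phi_i(T,L)$, breaking ties by index. Remove $i$ from $L$, and add it to $T$ if $i\in S$. This maintains $T\subseteq S\subseteq T\cup L$.

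In each step $\Phi\ge2k^\ell$, and so
\[
\sum_{i\in L}\Phi_i=\E\big[D_T(X)\,|X\cap L|^{\ell+1}\big]\ge k(\Phi-k^\ell)\ge k\Phi/2.
\]
The chosen $i$ therefore has $\Phi_i\ge k\Phi/(2n)-1/(4n)\ge k\Phi/(4n)$. Adding $i$ to $T$ decreases $\Phi$ by $\Phi_i$, and no step increases $\Phi$. Initially $\Phi\le n^\ell$, so $|T|\le t$ throughout. At the end $\Phi\le4k^\ell$, and Markov's inequality gives the probability bound.

Running the procedure on the final set $T$ in place of $S$ repeats the same steps. So we obtain all the containers by running it on the sets of size at most $t$.
\end{proof}

\subsection{The Second Round: Learning within a Container}

Let $q(z)=p_{12k,\ell}(1-z/(12k))$, which has degree $\Delta=O(\ell\sqrt k)$, and let $W=(5n)^\Delta$. For any set $S'$, the function $q(|X\cap S'|)$ is a combination of the $D_I(X)$ with $|I|\le\Delta$, with coefficient sum at most $W$. It approximates $D_{S'}(X)$ to within $2^{-\ell}$ when $|X\cap S'|\le12k$. Otherwise it may be as large as $W$, and we suppress it with a filter that large random slates can implement.

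Let $H=\lceil8\ln(2^\ell W)\rceil$ and $\phi(z)=\Pr[\mathrm{Bin}(H,e^{-z/(8k)})\ge H/2]$. By Hoeffding's inequality,
\[
\phi(z)\ge1-2^{-\ell}/W\ \text{ for }z\le2k,\qquad\phi(z)\le2^{-\ell}/W\ \text{ for }z\ge12k.
\]
Expanding the binomial tail gives $\phi(z)=\sum_{j=0}^Hc_je^{-jz/(8k)}$ with $\sum_j|c_j|\le3^H$. Let $Q_j$ contain each element of $L$ independently with probability $1-e^{-j/(8k)}$. Then $\phi(|X\cap L|)=\sum_jc_j\,\E_{Q_j}D_{Q_j}(X)$.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Given $S$ with container $(T,L)$, consider
\[
\tilde f(S)=\E\big[D_T(X)\,\phi(|X\cap L|)\,q(|X\cap S\cap L|)\big].
\]
We compare the expression in brackets with $D_S(X)$. If $X$ meets $T$, both are $0$. If $X$ avoids $T$ and $|X\cap L|<2k$, they differ by at most $2\cdot2^{-\ell}$. In the remaining case they differ by at most $2$, and by Lemma~\ref{lem:cont} this case has probability at most $4\cdot2^{-\ell}$. Hence $|\tilde f(S)-f(S)|\le10\cdot2^{-\ell}$.

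The value $\tilde f(S)$ is a known combination, with coefficient sum at most $3^HW$, of the quantities $\E_{Q_j}f(T\cup I\cup Q_j)$ with $j\le H$ and $|I|\le\Delta$. In the second round we estimate these quantities for all containers, to within $2\cdot2^{-\ell}/(3^HW)$. Each sample draws a fresh $Q_j$ and makes one query. If $|Q_j|>4nH/k$, we skip the query and record $0$. Since $\E|Q_j|\le nH/(8k)$, a Chernoff bound shows that this happens with probability at most $2^{-4H}\le2^{-\ell}/(3^HW)$.

The total error is at most $12\cdot2^{-\ell}\le\eps/n$. The number of queries and the running time are $n^{O(t+\Delta)}2^{O(H)}\log(1/\delta)$, where $t=\tO(n/k)$ and $\Delta,H=\tO(\sqrt k)$. Every slate has size $O(t+\Delta+nH/k)=\tO(n/\sqrt k)$.
\end{proof}

\section{Lower Bounds}\label{sec:lb}

We use the $n+1$ items $\{0\}\cup[n]$, which does not affect the asymptotics. Given a distribution $\mu$ over subsets of $[n]$, the RUM $R^\mu$ draws $X\sim\mu$. It ranks $X$ in increasing order, then $0$, and then $[n]\setminus X$ in increasing order. Thus $R^\mu_{S\cup\{0\}}(0)=f_\mu(S)$. An \emph{avoidance query} on $Q\subseteq[n]$ returns an independent bit with mean $f_\mu(Q)$.

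\subsection{Reduction to Avoidance Queries}

\begin{lemma}\label{lem:sim}
An algorithm that makes $q$ queries to $R^\mu$ can be simulated, up to total variation distance $0.01$, with $10^4n^3q^3$ avoidance queries. The simulation uses no more rounds and no larger sets.
\end{lemma}
\begin{proof}
The winner of a slate $S$ is determined by the smallest element of $X\cap S$, or by the fact that there is none. To sample this element, draw $U$ uniformly from $[0,1]$ and take the first $i\in S\setminus\{0\}$ with $f_\mu(S\cap[i])<U$, if any. Replace each of these at most $n$ values by the mean of $(100nq)^2$ avoidance queries. Each mean has expected absolute error at most $1/(100nq)$. So the outcome changes with probability at most $1/(100q)$.
\end{proof}

\begin{lemma}\label{lem:hybrid}
Let $\mu_0$ be fixed, and let $(\mu,S)$ be a random pair that always satisfies $|f_\mu(S)-f_{\mu_0}(S)|>2\eps$. Suppose that $\E|f_\mu(Q)-f_{\mu_0}(Q)|\le\gamma$ for every $Q$ with $|Q|\le m$. Then learning to $d_\infty$-error $\eps$ from slates of size at most $m$ takes $\Omega(\gamma^{-1/3}/n)$ queries.
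\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:sim} and couple the runs on $\mu_0$ and on $\mu$. The run on $\mu_0$ is independent of $\mu$, so the two runs diverge with probability at most $10^4n^3q^3\gamma$. If they do not diverge, they cannot both succeed. Each succeeds with probability at least $2/3-0.01$, so $10^4n^3q^3\gamma\ge0.3$.
\end{proof}

\subsection{Lower Bounds for Small Slates}

\begin{lemma}\label{lem:gadget}
Let $d,s\ge1$ be integers, let $\eta\in(0,1/2]$, and let $|B|\ge16ds/\eta^2$. There are distributions $\alpha,\beta$ over subsets of $B$ such that:
\begin{enumerate}
\item $f_\alpha(B)\ge1-\eta$ and $f_\beta(B)\le\eta$;
\item $f_\alpha(Q)\ge f_\beta(Q)$ for all $Q$, and $f_\alpha(Q)-f_\beta(Q)\le2^{-d}$ when $|Q|\le s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K=8/\eta$, $z_0=1$, and $z_j=Kj^2$ for $j\in[d]$. The sum of independent exponential variables with rates $z_0,\dots,z_d$ has distribution function
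\[
F(u)=1-\sum_{j=0}^dc_je^{-z_ju},\qquad c_j=\prod_{i\ne j}\frac{z_i}{z_i-z_j}.
\]
Here $\sum_jc_j=1$ and $c_0>0$. For $j\ge1$,
\[
|c_j|=\frac1{Kj^2-1}\cdot\frac{2\,d!^2}{(d-j)!\,(d+j)!}\le\frac4{Kj^2}.
\]
So the negative coefficients have total absolute value $\gamma\le\eta$. Bounding each exponential density by its rate gives $F(u)\le K^dd!^2u^{d+1}/(d+1)!\le u(Kdu)^d$.

Let $\theta=1/(2Kds)$, and let $P_j$ include each element of $B$ independently with probability $1-e^{-z_j\theta}$. Let $\alpha$ be the mixture of the empty set, with weight $1$, and of the $P_j$ with $c_j<0$, with weights $|c_j|$. Let $\beta$ be the mixture of the $P_j$ with $c_j>0$, with weights $c_j$. In both cases we divide the weights by their sum, $1+\gamma$.

Then $f_\alpha(Q)-f_\beta(Q)=F(\theta|Q|)/(1+\gamma)$, which gives the second property. For the first, $f_\alpha(B)\ge1/(1+\gamma)$ and $f_\beta(B)\le e^{-\theta|B|}\le e^{-1/\eta}\le\eta$.
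\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb-slates}]
Apply Lemma~\ref{lem:gadget} with $B=[n]$, $s=m$, $\eta=1/8$ and $d=\lfloor n/(1024m)\rfloor$. Lemma~\ref{lem:hybrid}, with $\mu_0=\alpha$ and $(\mu,S)=(\beta,[n])$, gives the bound $\Omega(2^{d/3}/n)=2^{\Omega(n/m)}$.
\end{proof}

\subsection{Lower Bounds for Few Rounds}

We hide one bit under $r$ layers. In each layer, small queries reveal almost nothing about the layer below. Large queries are useless until the learner has found the key of the layer, and this costs a round.

\begin{proof}[Proof of Theorem~\ref{thm:lb-rounds}]
Fix an integer $d$ and a uniformly random bit $b$. For $j=0,\dots,r$ we define a universe $U_j$, a random set $X_j\subseteq U_j$, and a target $S_j\subseteq U_j$. Let $U_0=S_0=\{1\}$. Let $X_0$ be empty if $b=0$, and equal to $U_0$ if $b=1$.

For $j\ge1$, take $\alpha,\beta$ from Lemma~\ref{lem:gadget} with $s=d$, $\eta=1/(8r|U_{j-1}|)$ and $|B|=16d^2/\eta^2$. Let $U_j=U_{j-1}\times B\times\{0,1\}$, so that every pair in $U_{j-1}\times B$ has two copies. The \emph{key} of level $j$ is chosen once, uniformly at random, and marks one copy of each pair as \emph{true}. The target $S_j$ consists of the true copies of $S_{j-1}\times B$.

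To sample $X_j$, first sample $X_{j-1}$. Independently for each $i\in U_{j-1}$, draw $Y_i\sim\beta$ if $i\in X_{j-1}$, and $Y_i\sim\alpha$ otherwise. The set $X_j$ consists of all the false copies, together with the true copies of $\bigcup_i\{i\}\times Y_i$.

Except with probability $|U_{j-1}|\eta=1/(8r)$, the set $X_j$ avoids $S_j$ exactly when $X_{j-1}$ avoids $S_{j-1}$. So $\Pr[X_r\cap S_r=\varnothing]$ is at least $7/8$ if $b=0$, and at most $1/8$ if $b=1$. A successful learner therefore determines $b$ once it is told the keys.

Let $\mathrm{adv}_j$ be the best advantage over $1/2$ in guessing $b$, for a player who makes at most $q'$ avoidance queries to $X_j$ in $j$ rounds and is then told all the keys. Clearly $\mathrm{adv}_0=0$. We claim that $\mathrm{adv}_j\le\mathrm{adv}_{j-1}+q'd\,2^{-d}$.

To prove this, we simulate a player for level $j$ using queries to level $j-1$, choosing the key of level $j$ ourselves. A query $Q$ that contains a false copy has answer $0$. Any other query corresponds to sets $Q_i\subseteq B$ for $i\in U_{j-1}$, and its answer has mean
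\[
\prod_if_\alpha(Q_i)\cdot\E\prod_{i\in X_{j-1}}\frac{f_\beta(Q_i)}{f_\alpha(Q_i)}.
\]
We can reproduce this exactly with at most one query to level $j-1$. With probability $1-\prod_if_\alpha(Q_i)$, answer $0$. Otherwise, query a set that contains each $i$ independently with probability $1-f_\beta(Q_i)/f_\alpha(Q_i)$. We do this in every round but the first.

In the first round we make no queries, and answer as if $X_{j-1}$ were empty. The player's queries in this round are independent of the key. If $|Q|>d$, then $Q$ contains a false copy except with probability $2^{-d}$, and in that case our answer is right. If $|Q|\le d$, then the mean of our answer is off by at most $\sum_i(f_\alpha(Q_i)-f_\beta(Q_i))\le d\,2^{-d}$. The claim follows.

Hence constant advantage requires $q'=\Omega(2^d/(rd))$. Finally, $|U_j|=2048r^2d^2|U_{j-1}|^3$, so $|U_r|=(2048r^2d^2)^{(3^r-1)/2}$. We can thus take $d=\Omega(n^{1/(3^r-1)})$, padding the universe with items that never belong to $X_r$. Lemma~\ref{lem:sim} completes the proof.
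\end{proof}

\subsection{Lower Bounds for Unrestricted Algorithms}

\begin{proof}[Proof of Theorem~\ref{thm:lb-all}]
Let $\ell=\lfloor\log_2(1/\eps)\rfloor-2$ and let $\mu_0$ be uniform over all subsets of $[n]$. Choose $S$ uniformly among the sets of size $\ell$, and let $\mu$ be $\mu_0$ conditioned on $|X\cap S|$ being even. Then $f_\mu(Q)-f_{\mu_0}(Q)=2^{-|Q|}\one[S\subseteq Q]$. At $Q=S$ this exceeds $2\eps$. For a fixed $Q$, its expectation is
\[
2^{-|Q|}\binom{|Q|}\ell\Big/\binom n\ell\le1\Big/\binom n\ell\le n^{-\ell/2},
\]
since $\ell\le\sqrt n$. Lemma~\ref{lem:hybrid} gives the bound $\Omega(n^{\ell/6-1})$.
\end{proof}

The same lemma shows why much better upper bounds will be hard to prove.

\begin{proposition}\label{prop:barrier}
Suppose that the inner product modulo $2$ of $u,v\in\{0,1\}^b$ equals $\bigvee_{j=1}^sD(x_j(u),y_j(v))$ for some maps $x_j,y_j:\{0,1\}^b\to2^{[n]}$. Then learning RUMs to $d_\infty$-error $1/(5s)$ takes $\Omega((2^b/s)^{1/6}/n)$ queries.
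\end{proposition}
\begin{proof}
Let $u$ be uniform. For each $v\ne0$, some index $j$ has $\E_uD(x_j(u),y_j(v))\ge1/(2s)$. Fix an index $j$ that works for a set $\mathcal V$ of at least $(2^b-1)/s$ non-zero vectors $v$, and choose $v$ uniformly from $\mathcal V$. Let $\mu_0$ be the law of $x_j(u)$, let $\mu$ be its law conditioned on $u\cdot v$ being even, and let $S=y_j(v)$.

Then $f_\mu(S)=0$ and $f_{\mu_0}(S)\ge1/(2s)$. For every $Q$, we have $f_\mu(Q)-f_{\mu_0}(Q)=\E_u[(-1)^{u\cdot v}D_Q(x_j(u))]$. By Parseval's identity, Lemma~\ref{lem:hybrid} applies with $\gamma=|\mathcal V|^{-1/2}$.
\end{proof}

Consequently, a learner with $2^{n^{o(1)}}$ queries at error $1/n$ would rule out such representations with $n,s\le\mathrm{poly}(b)$. This is a super-logarithmic lower bound for inner product in the communication class $\Sigma_2^{cc}$ of \cite{bfs}. No such bound is known for any explicit function (see \cite{watson}).

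\section{Conclusions and Open Problems}\label{sec:conc}

We showed that every RUM can be learned on all slates with $2^{n^{1/4+o(1)}}$ adaptive queries. We also determined, up to polylogarithmic factors in the exponent, the complexity of non-adaptive learning and of learning from slates of size up to $n^{2/3}$.

The main open problem is the gap between Theorems~\ref{thm:main} and~\ref{thm:lb-all}. At constant error, even a polynomial bound remains possible for algorithms with many rounds and large slates. Section~\ref{sec:adaptive} uses only the weight and the mean squared error of the matrix $A$, so any better approximation of disjointness, bounded or not, would give a better learner.

Our main algorithm manipulates distributions over all $n!$ rankings. Can its query complexity be matched in running time, as happens in Theorem~\ref{thm:two}? Finally, the optimal exponent for two rounds lies between $1/8$ and $1/3$, and we do not know its value.

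\end{document}
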